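# Metric text-to-pattern distances from one Chernoff bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Porat and Efremenko showed that, for any metric on a finite alphabet, the distances between a pattern and all windows of a text can be approximated within a factor $1\pm\varepsilon$ in near-linear time. We give a short proof with the same running time and failure probability. Our estimate is a sum of independent bounded terms with exactly the right mean, so one Chernoff bound completes the analysis. The only other result we import is fast convolution. The same proof handles powers of the metric.

## 1. Introduction

Let $(\Sigma,d)$ be a metric space with $\sigma\ge2$ letters, scaled so that all nonzero distances lie in $[1,B]$. We are given a text $T$ of length $n$ and a pattern $P$ of length $m\le n$. Both may contain wildcards, which contribute distance $0$ against anything. We want to estimate

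$$S_i=\sum_{j=0}^{m-1}d(T[i+j],P[j]),\qquad 0\le i\le n-m.$$

**Theorem 1 (Porat and Efremenko [PE]).** *Let $0<\varepsilon\le1$ and $t\ge1$. After randomized preprocessing that does not depend on $T$ or $P$, one can compute numbers $R_0,\dots,R_{n-m}$ in time*

$$O(\varepsilon^{-2}\,t\,n\log^2m\,\log\sigma\,\log B)$$

*with the following guarantee at every offset $i$. If $S_i=0$, then $R_i=0$. Otherwise*

$$\Pr\big[\,|R_i-S_i|\ge\varepsilon\min(R_i,S_i)\,\big]\le e^{-t}.$$

This is the guarantee and running time of [PE, Section 7], with the factor $t$ in their number of repetitions made explicit. As there, the time is $\varepsilon^{-2}n\,\mathrm{polylog}(n,\sigma)$ when $t$ and $\log B$ are polylogarithmic. Our preprocessing takes $O(\varepsilon^{-2}t\,\sigma^2\log\sigma\log B)$ time.

### Previous work

Better bounds are known for particular metrics. For Hamming distance, Karloff's $\tilde O(n/\varepsilon^2)$ algorithm [K] has been improved repeatedly, most recently to $\tilde O(n/\varepsilon^{2/3})$ [FKN] and, for $n=2m$, to expected time $\tilde O(n+\varepsilon^{-2})$ [U]. For $\ell_p$ distances over an integer alphabet, $\tilde O(n/\varepsilon)$ time suffices [SU]. These results do not cover general metrics, for which I know of no proof other than that of [PE].

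That proof splits distances into dyadic scales. At each scale it hashes the alphabet by Bartal's random partition [B] and samples mismatches of the hashed strings. The algorithm knows neither the number of these mismatches nor the probability of finding a given one. It therefore chooses a sampling rate by maximizing an empirical statistic, and normalizes by a count taken from the same samples. The analysis, which the authors present as a sketch, compares this ratio with an idealized estimator through six claims and three concentration arguments.

### What is new

We keep the dyadic scales and the idea of sampling a position and looking up its true distance. We simplify the algorithm by replacing the hash with two well-separated sets of letters, red and blue. We sample only positions where a red text letter meets a blue pattern letter. This has two effects.

1. **The sampling probabilities are known exactly.** One convolution counts the red–blue positions, and the count determines the sampling rate. The empirical choice of rate, the random denominator and the idealized estimator all disappear.
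2. **Every sample is bounded.** Each red–blue position contributes a definite amount to $S_i$, so there can never be too many of them. One tail bound then covers all scales together, with no auxiliary bad events and no union bound.

We also do not need Bartal's theorem: the geometric fact we use is proved in full in Lemma 2. Sections 2 and 3 are the entire proof of Theorem 1. Section 4 extends it to powers of the metric and recovers the version in [PE] for an arbitrary separating hash family.

The ingredients are classical, and the contribution is their combination. Lemma 2 is a two-point form of the Mendel–Naor analysis [MN, Lemma 3.1] of the Calinescu–Karloff–Rabani partition [CKR], with clusters coloured at random in the spirit of Rao [R]. Lemma 3 is Seidel's witness-finding method [S], a binary counterpart of the one-mismatch sampler in [PE]. Random reduction to binary strings is due to Karloff [K], and inverse-probability weighting to Horvitz and Thompson [HT].

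### Model and standard facts

As in [PE], looking up a distance and doing arithmetic on distances take unit time, as does drawing a random number. In time bounds, $\log z$ means $\max(1,\log_2z)$. We use two facts.

**Convolution** [FP]. Given arrays $u,v$ of lengths $n,m$ with entries in $\{0,\dots,m\}$, all sums $\sum_j u_{i+j}v_j$ can be computed in $O(n\log m)$ word operations.

**Chernoff bound** [DP, Theorem 1.1]. If $Z$ is a sum of independent random variables with values in $[0,M]$, and $0<\delta<1$, then

$$\Pr\big[|Z-\mathbb EZ|\ge\delta\,\mathbb EZ\big]\le2\exp\!\Big(-\frac{\delta^2\,\mathbb EZ}{3M}\Big).$$

## 2. Two lemmas

Put $\ell=\lceil\log_2\sigma\rceil$.

**Lemma 2 (colouring).** *For every $D>0$ there is a random colouring of some of the letters, each red or blue, such that:*

*(a) a red letter and a blue letter are always at distance greater than $D/(2\ell)$;*

*(b) if $d(x,y)>D$, then $\theta_D(x,y):=\Pr[x\text{ is red and }y\text{ is blue}]\ge1/16$.*

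*A colouring can be drawn in $O(\sigma^2)$ time, and all the probabilities in (b) can be computed in $O(\sigma^2\ell)$ time.*

**Proof.** Let $N_k(x)$ be the closed ball of radius $kD/(2\ell)$ around $x$. Independently choose a uniform $k\in\{0,\dots,\ell-1\}$, a uniform ordering of $\Sigma$, and a fair red/blue coin for each letter. Let $c(x)$ be the first letter of $N_{k+1}(x)$ in the ordering. If $c(x)\in N_k(x)$, give $x$ the colour shown by the coin of $c(x)$. Otherwise leave $x$ uncoloured.

(a) Suppose that $x$ and $y$ are coloured and $d(x,y)\le D/(2\ell)$. Then $c(x)\in N_k(x)\subseteq N_{k+1}(y)$, so $c(y)$ comes no later than $c(x)$. By symmetry $c(x)=c(y)$, so $x$ and $y$ have the same colour.

(b) Given $k$, the balls $N_{k+1}(x)$ and $N_{k+1}(y)$ have radius at most $D/2$ and are therefore disjoint. So $c(x)$ and $c(y)$ are distinct, independent, and uniform in their respective balls. Hence

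$$\theta_D(x,y)=\frac14\cdot\frac1\ell\sum_{k=0}^{\ell-1}\frac{|N_k(x)|\,|N_k(y)|}{|N_{k+1}(x)|\,|N_{k+1}(y)|}.\tag{1}$$

The product of the $\ell$ summands telescopes to $1/(|N_\ell(x)|\,|N_\ell(y)|)\ge\sigma^{-2}$. By the AM–GM inequality, their average is at least $\sigma^{-2/\ell}\ge1/4$.

Each $c(x)$ and each ball size is found by one scan of $\Sigma$. Together with (1), this gives the time bounds. ∎

**Lemma 3 (sampling).** *Let $u\in\{0,1\}^n$ and $v\in\{0,1\}^m$, and put $W_i=\{j:u_{i+j}=v_j=1\}$. In total time $O(n\log^2m)$ one can report at most one element of each nonempty $W_i$, so that every element of $W_i$ is reported with the same probability $\rho_i\ge1/(6|W_i|)$. The numbers $\rho_i$ are computed as well.*

**Proof.** For each $q\in\{1,\frac12,\frac14,\dots\}$ with $q>1/(2m)$, form a set $J_q$ by keeping each $j\in\{0,\dots,m-1\}$ independently with probability $q$. Two convolutions give, for all $i$, the size of $W_i\cap J_q$ and the sum of its elements:

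$$\sum_{j\in J_q}u_{i+j}v_j\qquad\text{and}\qquad\sum_{j\in J_q}u_{i+j}\,jv_j.$$

In particular, $q=1$ gives $w=|W_i|$. At offset $i$, use the unique $q$ with $1/(2w)<q\le1/w$. If $W_i\cap J_q$ has size one, report its sum, which is its only element. Each element of $W_i$ is then reported with probability

$$\rho_i=q(1-q)^{w-1}\ge\frac1{2w}\Big(1-\frac1w\Big)^{w-1}\ge\frac1{2ew}>\frac1{6w},$$

where $0^0=1$. We use $O(\log m)$ convolutions, and $O(\log m)$ further operations per offset. ∎

## 3. Proof of Theorem 1

The *scales* are the numbers $D\in\{\frac12,1,2,4,\dots\}$ with $D<B$. Every nonzero distance lies in $(D,2D]$ for exactly one scale.

**Algorithm.** A *trial at scale $D$* consists of three steps.

1. Draw a colouring from Lemma 2. Wildcards are uncoloured.
2. Apply Lemma 3, with $u$ marking the red letters of $T$ and $v$ marking the blue letters of $P$.
3. At each offset $i$, if some $j$ is reported and the letters $x=T[i+j]$ and $y=P[j]$ satisfy $D<d(x,y)\le2D$, record the score
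$$X=\frac{d(x,y)}{\theta_D(x,y)\,\rho_i}.$$
Otherwise record $X=0$.

Run $K=\lceil4608\,\ell\,(t+1)/\varepsilon^2\rceil$ trials at each scale, all independently. Let $R_i$ be the sum of all scores at offset $i$, divided by $K$.

**Time.** There are $O(K\log B)$ trials. Their colourings and the tables $\theta_D$ depend only on the alphabet, and are prepared in $O(K\sigma^2\log B)$ time. Each trial then takes $O(n\log^2m)$ time.

**Correctness.** Fix an offset $i$ and drop it from the notation. Write

$$d_j=d(T[i+j],P[j]),\qquad I_D=\{j:D<d_j\le2D\},\qquad s_D=\sum_{j\in I_D}d_j,$$

so that $\sum_Ds_D=S$. Let $X$ be the score of one trial at scale $D$, and let $W$ be its set of red–blue positions.

*The mean is exact.* For $j\in I_D$ put $\theta_j=\theta_D(T[i+j],P[j])$, which is exactly $\Pr[j\in W]$. Given the colouring, each $j\in W$ is reported with probability $\rho$. Therefore

$$\mathbb E[X\mid\text{colouring}]=\sum_{j\in I_D\cap W}\frac{d_j}{\theta_j},\qquad\text{and so}\qquad\mathbb EX=s_D.\tag{2}$$

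*The score is bounded.* By Lemma 2(a), every $j\in W$ has $d_j>D/(2\ell)$. Thus $D|W|\le2\ell S$, and

$$0\le X\le2D\cdot16\cdot6|W|\le384\,\ell S.\tag{3}$$

If $S=0$, this gives $R=0$. Otherwise $KR$ is a sum of independent variables in $[0,384\,\ell S]$, and its mean is $K\sum_Ds_D=KS$. The Chernoff bound gives

$$\Pr\big[|R-S|\ge\varepsilon S/2\big]\le2\exp\!\Big(-\frac{\varepsilon^2K}{4608\,\ell}\Big)\le2e^{-t-1}\le e^{-t}.$$

Outside this event $R>S/2$, so $|R-S|<\varepsilon S/2<\varepsilon\min(R,S)$. ∎

## 4. Two variants

Neither variant is needed for Theorem 1.

### Powers of the metric

The introduction of [PE] mentions, without proof, an extension to $(\sum_jd_j^2)^{1/2}$. Our argument gives it for every exponent $p\ge1$.

**Corollary 4.** *Fix $p\ge1$. Theorem 1 holds for the sums $\sum_jd(T[i+j],P[j])^p$, and for their $p$-th roots, with $\log^p\sigma$ in place of $\log\sigma$.*

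**Proof.** Use $d(x,y)^p$ as the numerator of the score, and let $S=\sum_jd_j^p$. As in (2), $\mathbb EX=\sum_{j\in I_D}d_j^p$. Lemma 2(a) gives $D^p|W|\le(2\ell)^pS$, so (3) becomes

$$0\le X\le96\,(2D)^p|W|\le96\,(4\ell)^pS.$$

The same Chernoff bound applies with $K=\lceil1152\,(4\ell)^p(t+1)/\varepsilon^2\rceil$. Taking $p$-th roots can only move the ratio $R/S$ closer to $1$. ∎

### Arbitrary separating hash families

Porat and Efremenko describe their algorithm in terms of a *$C$-separating family*, where $C\ge1$. For each scale $D$, this is a random map $\pi$ on $\Sigma$ such that:

- $\pi(x)\ne\pi(y)$ whenever $d(x,y)\ge D$;
- $\Pr[\pi(x)\ne\pi(y)]\le C\,d(x,y)/D$ for all $x,y$.

For special metrics, such as low-dimensional normed spaces, $C$ can be much smaller than $\log\sigma$. Our trial works with these families too.

**Proposition 5.** *Given a $C$-separating family, Theorem 1 holds with $C$ in place of $\log\sigma$. The preprocessing consists of drawing $O(\varepsilon^{-2}tC\log B)$ maps and colouring their classes.*

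**Proof.** In step 1, draw $\pi$ and colour each of its classes red or blue by an independent fair coin. Then

$$\Pr[x\text{ is red and }y\text{ is blue}]=\tfrac14\Pr[\pi(x)\ne\pi(y)].$$

So $\theta_D(x,y)=1/4$ whenever $d(x,y)>D$, and $\mathbb E|W|\le CS/(4D)$. If $S=0$, all scores vanish, so assume $S>0$.

Equation (2) still holds, and it gives $\mathbb E[X\mid\text{colouring}]\le4s_D$. Also $X\le2D\cdot4\cdot6|W|=48D|W|$. Since the colouring determines $W$,

$$\mathbb EX^2\le\mathbb E\big[48D|W|\cdot4s_D\big]\le48\,CS\,s_D.$$

The sum of one independent trial per scale therefore has mean $S$ and variance at most $48CS^2$. By Chebyshev's inequality, the average of $\lceil768C/\varepsilon^2\rceil$ independent such sums differs from $S$ by at least $\varepsilon S/2$ with probability at most $1/4$.

Let $R$ be the median of $r=2\lceil4t\rceil+1$ independent averages. It has error at least $\varepsilon S/2$ only if more than half of the averages do. By Hoeffding's inequality [DP, Theorem 1.1], this has probability at most $e^{-2r(1/4)^2}\le e^{-t}$. Conclude as in Section 3. In all we ran $O(\varepsilon^{-2}tC\log B)$ trials. ∎
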